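\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\setlist[enumerate,1]{label={\textnormal{(\roman*)}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{The maximum diameter of simplicial complexes of growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glock, Parczyk, Rathke, and Szab\'o found the largest diameter of a strongly connected $d$-dimensional simplicial complex on $n$ vertices when $d$ is fixed and $n$ is large. We prove their formula for all $n\ge 2^{Cd^2}$, where $C$ is an absolute constant. We also determine the maximum asymptotically whenever $d=o(n)$, and up to a factor of $2+o(1)$ when $d$ is linear in $n$.
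\end{abstract}

\section{Introduction}

The Polynomial Hirsch Conjecture predicts that the graph of a polytope has diameter polynomial in the dimension and the number of facets. One way to learn which properties of polytopes a proof would have to use is to discard some of them and see how large the diameter can become. This paper concerns the abstraction of Santos~\cite{Santos}, in which only connectivity is kept.

A \emph{$d$-complex} on $[n]$ is a simplicial complex all of whose facets are $(d+1)$-subsets of $[n]$. Its \emph{dual graph} joins two facets if they share $d$ vertices, and the complex is \emph{strongly connected} if this graph is connected. Let $H_s(n,d)$ be the largest diameter of such a connected dual graph. Equivalently~\cite{Santos}, $H_s(n,d)$ is the length of a longest induced path in the Johnson graph $J(n,d+1)$. By counting $d$-sets along the path, Santos obtained
\begin{equation}\label{eq:upper}
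H_s(n,d)\le\left\lfloor\frac1d\binom nd-\frac{d+1}d\right\rfloor .
\end{equation}

Lower bounds have mostly been studied for fixed $d$. Criado and Santos~\cite{CS} reached the order $n^d$, and Criado and Newman~\cite{CN} came within a factor $O(d^2)$ of~\eqref{eq:upper}. Bohman and Newman~\cite{BN} proved that~\eqref{eq:upper} is asymptotically tight. As explained in~\cite{GPRS}, this also follows from work of D\k{e}bski, Lonc, and Rz\k{a}\.zewski~\cite{DLR}, and Gould and Kelly~\cite{GK} gave a polynomial error term. Parczyk, Rathke, and Szab\'o~\cite{PRS} solved the case $d=2$ for every $n$. Finally, Glock, Parczyk, Rathke, and Szab\'o~\cite{GPRS} showed that equality holds in~\eqref{eq:upper} for every $d\ge2$ and $n>n_0(d)$. Their proof uses iterative absorption and the existence of $F$-designs~\cite{GKLO}, and they give no bound on $n_0(d)$. Our first result supplies one.

\begin{theorem}\label{thm:exact}
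There is an absolute constant $C$ such that for all $d\ge2$ and $n\ge2^{Cd^2}$,
\[H_s(n,d)=\left\lfloor\frac1d\binom nd-\frac{d+1}d\right\rfloor .\]
\end{theorem}

For the Hirsch problem, an important range is the one where $d$ is proportional to $n$. There the product construction of Santos gives an exponential lower bound, and sharper estimates were asked for in the concluding remarks of~\cite{GPRS}. Our second result covers this range and all those in between. Taking complements shows that $H_s(n,d)=H_s(n,n-d-2)$, so we may assume $d\le n/2-1$.

\begin{theorem}\label{thm:uniform}
Uniformly for $2\le d\le n/2-1$,
\[\left(1-\frac dn-O\!\left(\frac1{\log\log n}\right)\right)\frac1d\binom nd\le H_s(n,d)\le\frac1d\binom nd .\]
\end{theorem}

Thus~\eqref{eq:upper} is asymptotically tight for every $d=o(n)$, and in this whole range it is off by a factor of at most $2+o(1)$. As $H_s(n,1)=n-2$, it follows that
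\[H_s(n,d)=\Theta\!\left(\frac1n\binom n{d+1}\right)\qquad\text{for all }1\le d\le n-3,\]
with absolute implied constants. In particular, the maximum over all dimensions is $\Theta(2^n/n^{3/2})$.

\subsection{Hypergraphs}

We derive Theorem~\ref{thm:exact} from a statement about $d$-graphs. The word corridor is taken from~\cite{Santos}. Our version also records the $d$-sets at which a corridor is to be continued.

\begin{definition}
Consider a sequence $(R_0,F_1,R_1,\dots,F_m,R_m)$ in which $R_{i-1}$ and $R_i$ are different $d$-subsets of the $(d+1)$-set $F_i$. List $R_0,\dots,R_m$ and, for each $i$, the other $d-1$ subsets of $F_i$ of size $d$. The sequence is a \emph{corridor} if these $dm+1$ sets are distinct. They then form its \emph{shadow}, and we say that they are \emph{covered}. The \emph{ends} are $R_0$ and $R_m$, and the corridor is \emph{trivial} if $m=0$.

A \emph{system} is a set of corridors with pairwise disjoint shadows, and its shadow is their union. Two systems are \emph{parallel} if their corridors have the same pairs of ends.
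\end{definition}

The sets $F_1,\dots,F_m$ of a corridor form an induced path in $J(n,d+1)$. Two corridors whose shadows meet only in a common end can be concatenated. If the members of a system occur as segments of a corridor, they can be exchanged for the members of a parallel system, provided that the new shadow avoids the $d$-sets covered outside these segments.

For a $d$-graph $G$ on $[n]$, write $\overline G$ for its complement and $\Delta(G)$ for the largest number of edges containing a common $(d-1)$-set.

\begin{theorem}\label{thm:host}
There is an absolute constant $C$ such that the following holds for all $d\ge2$ and $n\ge2^{Cd^2}$. Every $d$-graph $G$ on $[n]$ with $\Delta(\overline G)\le2^{-Cd}n$ and $|G|\equiv1\pmod d$ is the shadow of a corridor.
\end{theorem}

The corresponding theorem in~\cite{GPRS} produces a \emph{straight} corridor, whose facets are the sets of $d+1$ consecutive entries of a vertex sequence. This requires congruence conditions on the vertex degrees. Our corridors need not be straight, and no such conditions arise.

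\subsection{Proof overview and organization of the paper}

The proof of Theorem~\ref{thm:host} follows the scheme used for designs by Delcourt and Postle~\cite{DP} and by Keevash~\cite{Keevash}. We reserve a sparse random subgraph, build an absorber for it, decompose the rest approximately, and push the defects into the reserve. A proof along the lines of~\cite{DP} was suggested in~\cite{GPRS}, but the required absorber was not available. In Section~\ref{sec:main} we state the three key lemmas and deduce Theorems~\ref{thm:host} and~\ref{thm:exact}.

The main new ingredient is the absorber, which is built in Section~\ref{sec:absorber} using the embedding lemma of Section~\ref{sec:embed}. It rests on a switcher that exchanges one covered $d$-set for another. The idea of switching by interchanging two vertices with almost equal links is from~\cite{GPRS}, where the links come from the existence of designs. Since our corridors may turn, we can instead write down suitable links of size $2^{O(d)}$. The absorber also joins many corridors into one. Sections~\ref{sec:approx} and~\ref{sec:cover} prove the other two key lemmas.

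Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform} by a different construction. We partition almost all of the Johnson graph into Hamming graphs and select some of them by a checksum, as in the codes of Graham and Sloane~\cite{GS}. We put a long induced path into each selected piece and join these paths along random routes.

\subsection{Notation and Probabilistic Tools}

Hypergraphs are identified with their edge sets. We write $S+v$ and $S-v$ for adding and removing an element, and $x=a\pm b$ for $|x-a|\le b$. In Sections~\ref{sec:main}--\ref{sec:cover} we assume that $d\ge2$ and $n\ge2^{Cd^2}$ for a sufficiently large absolute constant $C$, and we put
\[p:=n^{-1/(1000d)}.\]
Then $p^d=n^{-0.001}$, $p\le2^{-Cd/1000}$ and $d\le\sqrt{\log_2n}$. In those sections the constants in $O(\cdot)$ are absolute and independent of $C$.

We use three standard tools. The first contains the Chernoff bound as a special case.

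\begin{theorem}[Bounded differences for $0/1$ variables, see~\cite{Warnke}]\label{thm:conc}
Let $f$ be a function of independent $0/1$ variables whose expectations sum to at most $\sigma$. If changing one variable changes $f$ by at most $c$, then for $t>0$,
\[\Pr\big[|f-\E f|\ge t\big]\le2\exp\!\left(-\frac{t^2}{2c^2\sigma+ct}\right).\]
\end{theorem}

We call an event \emph{very likely} if it fails with probability at most $\exp(-n^{0.05})$. Under our assumptions, any $n^{O(d)}$ very likely events hold simultaneously with positive probability.

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
If the vertices of a graph of maximum degree at most $D\ge1$ are partitioned into classes of size at least $2D$, then some independent set meets every class.
\end{theorem}

\begin{theorem}[Local Lemma~\cite{EL}]\label{thm:lll}
Consider finitely many events of probability at most $P$, each mutually independent of all but at most $D\ge1$ others. If $4PD\le1$, then with positive probability none of them occurs.
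\end{theorem}

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:host}}\label{sec:main}

\subsection{Key Lemmas}

The first lemma covers a dense $d$-graph by a system with few ends. Trivial corridors are allowed, so edges that would usually be called uncovered count as ends.

\begin{lemma}[Approximate Decomposition Lemma]\label{lem:approx}
Let $G$ be a $d$-graph on $[n]$ with $\Delta(\overline G)\le2^{-10d}n$. Let $\cW$ be a family of at most $n^{d+1}$ $d$-graphs, each with at most $n$ edges. Then $G$ is the shadow of a system whose set $L$ of ends satisfies
\begin{equation}\label{eq:few}
|L\cap W|\le4p^2|W|+2n^{0.9}\qquad\text{for all }W\in\cW.
\end{equation}
\end{lemma}

The second lemma moves all ends into a reserve, and the third finishes from there. In both, $G$ is a $d$-graph on $[n]$ with $\Delta(\overline G)\le2^{-Cd}n$.

\begin{lemma}[Cover Down Lemma]\label{lem:cover}
There are $X\subseteq G$ with $\Delta(X)\le2pn$ and a family $\cW$ as in Lemma~\ref{lem:approx} with the following property. Every system with shadow in $G\setminus X$ whose set of ends satisfies~\eqref{eq:few} can be extended, using only edges of $X$, to a system of nontrivial corridors with all ends in $X$.
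\end{lemma}

\begin{lemma}[Absorber Lemma]\label{lem:absorber}
For every $X\subseteq G$ with $\Delta(X)\le2pn$ there is $A$ with $X\subseteq A\subseteq G$ and $\Delta(A)\le\sqrt p\,n$ that has the following property. Let $Z$ be the shadow of a system of nontrivial corridors with all ends in $X$. If $Z\cap A\subseteq X$ and $|Z\cup A|\equiv1\pmod d$, then $Z\cup A$ is the shadow of a corridor.
\end{lemma}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Take $X$ and $\cW$ from Lemma~\ref{lem:cover}, and then $A$ from Lemma~\ref{lem:absorber}. We have $\Delta(\overline{G\setminus A})\le(2^{-Cd}+\sqrt p)n\le2^{-10d}n$. By Lemma~\ref{lem:approx}, $G\setminus A$ is the shadow of a system satisfying~\eqref{eq:few}. Extend it by Lemma~\ref{lem:cover}. The new shadow $Z$ satisfies $Z\cap A\subseteq X$ and $Z\cup A=G$, so Lemma~\ref{lem:absorber} gives the required corridor.
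\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Delete fewer than $d$ edges from the complete $d$-graph so that the number of remaining edges is $1$ modulo $d$. Theorem~\ref{thm:host} gives a corridor with $\lfloor(\binom nd-1)/d\rfloor$ facets. These form an induced path attaining~\eqref{eq:upper}.
\end{proof}

\section{Rooted Embeddings}\label{sec:embed}

The absorber is assembled from many small hypergraphs. We embed them by a quantitative variant of~\cite[Lemma~5.20]{GKLO}. Put $h:=2^{c_0d}$, where the absolute constant $c_0$, fixed before $C$, is large enough to accommodate the two gadgets defined below.

\begin{definition}
A \emph{gadget} is a $d$-graph with at most $h$ vertices and at most $h$ edges, together with one or more pairwise disjoint $d$-sets of vertices called \emph{roots}. The other vertices are \emph{free}. We require that every edge contains a free vertex, and that for every free vertex the union of the edges through it meets at most one root.

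A \emph{placement} maps the roots bijectively onto distinct, possibly intersecting, $d$-subsets of $[n]$. An \emph{embedding} extends a placement by mapping the free vertices injectively to vertices outside the placed roots.
\end{definition}

An embedding sends the edges and roots to distinct $d$-sets. Indeed, two edges with the same image have the same free vertices, so all their other vertices lie in a single root, on which the map is injective. Hence an embedding sends systems to systems.

Our first gadget is the \emph{connector}. List $4d$ distinct vertices and take the straight corridor along this list. The roots are its two ends, and the edges are the other members of its shadow. The $2d$ middle vertices ensure that this is a gadget.

\begin{lemma}\label{lem:embed}
Let $p\le\gamma\le\sqrt p$, and let $G$ be a $d$-graph on $[n]$ with $\Delta(\overline G)\le n/(10h)$. Consider a family of gadgets with placements such that every $(d-1)$-set lies in at most $\gamma n$ placed roots, counted with multiplicity. Then the gadgets have edge-disjoint embeddings into $G$ whose union $U$ satisfies $\Delta(U)\le2^{d+3}h\gamma n$.
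\end{lemma}

\begin{proof}
Let $\mu:=2^{d+1}h\gamma n$, so that $4\mu\le n/(10h)$. We treat the gadgets in turn, and stop if the union $U$ of the images so far has $\Delta(U)>4\mu$. Each embedding is chosen uniformly among those into $G\setminus U$.

Suppose the free vertices of the next gadget were mapped independently and uniformly to $[n]$. The map fails to be an embedding with probability at most $h^2/n$. A given edge lands in $\overline G\cup U$ with probability at most $1/(5h)$, as one sees by exposing one of its free vertices last. So at least half of all maps are permitted, and our choice at most doubles the probability of any event.

Fix a $d$-set $e$ and a subset $J\subseteq e$ of size $d-j$, where $1\le j\le d$. At most $\frac1j\binom n{j-1}\gamma n\le\gamma n^j/j!$ placed roots contain $J$. Hence at most $h\gamma n^j/j!$ gadget edges have their non-free vertices placed exactly onto $J$. Given the past, each of them is mapped to $e$ with probability at most $2j!/n^j$. Summing over $J$, the conditional probabilities of using $e$ add up to at most $2^{d+1}h\gamma$.

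Now fix a $(d-1)$-set. Its degree $Y$ in the final $U$ is a sum of increments in $[0,h]$ whose conditional expectations add up to at most $\mu$. Since $\exp(x)\le1+2x$ on $[0,1]$, we obtain $\E\exp(Y/h)\le\exp(2\mu/h)$. Thus $\Pr[Y>4\mu]\le\exp(-2\mu/h)\le\exp(-\sqrt n)$, and a union bound completes the proof.
\end{proof}

\section{Absorber Lemma}\label{sec:absorber}

\subsection{Constructing switchers}

\begin{definition}
Let $S\ne S'$ be $d$-sets. An \emph{$(S,S')$-switcher} is a $d$-graph $M$, each edge of which has a vertex outside $S\cup S'$, such that $M+S$ and $M+S'$ are the shadows of parallel systems of nontrivial corridors.
\end{definition}

We first construct the links of the two vertices that will be interchanged. Call two $d$-sets \emph{adjacent} if they share $d-1$ vertices. A $d$-graph $\cP$ is \emph{path-like} if each component of its adjacency graph is a path with at least two vertices. Let $\partial\cP$ be the family of $(d-1)$-subsets of its edges.

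\begin{lemma}\label{lem:links}
There are edge-disjoint path-like $d$-graphs $\cP,\cP'$ with at most $d2^d$ edges each, and a $(d-1)$-set $T\notin\partial\cP'$, such that $\partial\cP=\partial\cP'+T$.
\end{lemma}

\begin{proof}
We start from a doubled version of the classical octahedral trade. Take distinct vertices $a_0,b_0,a_1,b_1$ and $y_i^0,y_i^1$ for $i\in[d-1]$. For $z\in\{0,1\}^{d-1}$ put $Y_z:=\{y_i^{z_i}:i\in[d-1]\}$. For $\epsilon\in\{0,1\}$ let
\[\cD_\epsilon:=\Big\{Y_z+a_j,\ Y_z+b_j\ :\ z\in\{0,1\}^{d-1},\ j\equiv\epsilon+\textstyle\sum_iz_i\pmod 2\Big\}.\]
These two $d$-graphs are edge-disjoint and have $2^d$ edges each. In both, every $Y_z$ lies in two edges, every set $Y_z-y_i^{z_i}+x$ with $x\in\{a_0,b_0,a_1,b_1\}$ lies in one edge, and no other $(d-1)$-set lies in an edge. Thus $\partial\cD_0=\partial\cD_1$, and both adjacency graphs are perfect matchings.

Write $Y:=Y_{(0,\dots,0)}$ and set
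\[T:=Y-y_1^0+a_0,\qquad T_1:=Y-y_1^0+b_0,\qquad T_i:=Y-y_i^0+a_0\quad(2\le i\le d-1).\]
For each $i\in[d-1]$, let $(\cD_0^i,\cD_1^i)$ be the copy of $(\cD_0,\cD_1)$ in which all vertices outside $T_i$ are replaced by new ones. Then $\partial\cD_0^i\cap\partial\cD_0=\{T_i\}$, and the families $\partial\cD_0^i$ are pairwise disjoint. Define
\[\cP:=\cD_1\cup\bigcup_i\cD_1^i,\qquad\cP':=\big(\cD_0\setminus\{Y+a_0\}\big)\cup\bigcup_i\cD_0^i .\]
They are edge-disjoint. The $(d-1)$-subsets of the deleted edge $Y+a_0$ are $Y,T,T_2,\dots,T_{d-1}$, and only $T$ is missing from $\partial\cP'$. So $\partial\cP=\partial\cP'+T$.

In $\cP$, the $i$th copy attaches one end of a two-vertex path to $T_i+y_i^1\in\cD_1$. These $d-1$ members of $\cD_1$ are distinct, so $\cP$ is path-like. In $\cP'$, the only attachment is at $Y+b_0$, which is the one member of $\cD_0$ that lost its partner. So $\cP'$ is path-like as well.
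\end{proof}

\begin{lemma}\label{lem:switcher}
For any $d$-sets $S\ne S'$ there is an $(S,S')$-switcher with $2^{O(d)}$ edges. If $S\cap S'=\emptyset$, it can be chosen so that no edge meets both $S$ and $S'$.
\end{lemma}

\begin{proof}
First let $S=T+u$ and $S'=T+w$ be adjacent. Take $\cP,\cP'$ from Lemma~\ref{lem:links} for this $T$, on vertices other than $u$ and $w$. A component $E_1,\dots,E_m$ of either one has $m\ge2$. For $x\in\{u,w\}$ it therefore gives a corridor
\[\big(E_1,\ E_1+x,\ (E_1\cap E_2)+x,\ E_2+x,\ \dots,\ E_m+x,\ E_m\big),\]
whose ends do not depend on $x$. Use $x=u$ for all components of $\cP$ and $x=w$ for all components of $\cP'$. This gives a system with shadow $M+S$, where
\[M:=\cP\cup\cP'\cup\{B+u,\ B+w:B\in\partial\cP'\}.\]
Interchanging $u$ and $w$ gives a parallel system with shadow $M+S'$. Since $T\notin\partial\cP'$, no edge of $M$ lies inside $T+u+w$.

For general $S,S'$, list the vertices of $S$, then $d$ new vertices, then the vertices of $S'$. Let $S=S_0,S_1,\dots,S_{2d}=S'$ be the sets of $d$ consecutive entries. They are distinct, and consecutive ones are adjacent. For each $i\in[2d]$ take an $(S_{i-1},S_i)$-switcher with its own new vertices. Let $M$ consist of these switchers and $S_1,\dots,S_{2d-1}$. If the $i$th switcher covers $S_{i-1}$ for all $i$, we obtain $M+S$. If it covers $S_i$ for all $i$, we obtain $M+S'$. The last assertion holds because $d+1$ consecutive entries cannot meet both the first and the last third of the list.
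\end{proof}

Switchers preserve the number of facets. Our second gadget, the \emph{toggle}, changes it by one.

\begin{lemma}\label{lem:toggle}
There is a gadget $H$ with $d$ roots $S_1,\dots,S_d$ such that $H$ and $H\cup\{S_1,\dots,S_d\}$ are the shadows of parallel systems of nontrivial corridors.
\end{lemma}

\begin{proof}
On vertices outside the roots, take disjoint $d$-sets $R,R'$. Let $P$ be the straight corridor along the list consisting of $R$, then $d$ new vertices, then $R'$. Define $P'$ in the same way with $d+1$ other new vertices. Let $I$ and $I'$ be their shadows without $R$ and $R'$. Then $I\cap I'=\emptyset$ and $|I'|=|I|+d=O(d^2)$.

Fix a bijection $\varphi\colon I\cup\{S_1,\dots,S_d\}\to I'$. For each $S$ in its domain take an $(S,\varphi(S))$-switcher from Lemma~\ref{lem:switcher} with its own new vertices. Let $H$ be the union of the switchers and the shadows of $P$ and $P'$. Using $P$ and letting every switcher cover $\varphi(S)$ gives a system with shadow $H$. Using $P'$ and letting every switcher cover $S$ gives a parallel system with shadow $H\cup\{S_1,\dots,S_d\}$.

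The size of $H$ is $2^{O(d)}$, and every edge has a free vertex. An edge meeting $S_i$ belongs to the switcher for $S_i$ and avoids $\varphi(S_i)$, so its free vertices occur only in that switcher. Hence $H$ is a gadget.
\end{proof}

We call these two systems the \emph{off} and the \emph{on} state of the toggle.

\subsection{Proof of the Absorber Lemma}

We will need a supply of well-spread spare edges.

\begin{observation}\label{obs:spare}
Let $p\le\gamma\le\sqrt p$. If $\Delta(Y)\le\gamma n$ and $G'$ contains at least half of all $d$-sets, then $G'$ has a subgraph $B$ with $|B|\ge2|Y|+6$ and $\Delta(B)\le17\gamma n$.
\end{observation}

\begin{proof}
We have $|Y|\le\frac{\gamma n}d\binom n{d-1}\le2\gamma\binom nd$. Partition $G'$ according to the sum of the vertices of an edge modulo $n$. Each class has $\Delta\le1$, and the $\lceil16\gamma n\rceil$ largest classes contain at least $8\gamma\binom nd$ edges.
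\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
We start with $A=X$ and enlarge it in three steps, always using edges of $G$ not chosen before. Observation~\ref{obs:spare} is applied twice and Lemma~\ref{lem:embed} three times. Each application multiplies our bound on $\Delta(A)$ by $2^{O(d)}$. Thus $\Delta(A)\le2^{O(d)}pn\le\sqrt p\,n$ throughout, and the hypotheses of both statements hold with $\gamma=2^{O(d)}p$.

\textbf{Step 1: two tracks.} Let $m:=|X|+2$. Choose spare edges $x,x'$ and $a_i,b_i$ for $i\in[m]$. Enumerate $X\cup\{x,x'\}$ as $x_1,\dots,x_m$. Embed a connector for each of the pairs $(x_i,a_i)$, $(x_i,b_i)$, $(a_i,a_{i+1})$ and $(b_i,b_{i+1})$. No $d$-set is a root more than three times. Let $Y$ consist of $X$, all $a_i$ and $b_i$, and the edges of these connectors.

\textbf{Step 2: toggles.} Enumerate $Y$ as $y_1,\dots,y_N$, choose spare edges $c_1,\dots,c_N$, and form the list
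\begin{equation}\label{eq:list}
y_1,c_1,y_2,c_2,\dots,y_N,c_N .
\end{equation}
For every set of $d$ entries lying within some $2d$ consecutive entries, embed a toggle with these roots. Each entry is a root at most $2^{4d}$ times.

\textbf{Step 3: one corridor through all toggles.} Order and orient the corridors in the off states of all toggles. Embed connectors from $x$ to the first one, between consecutive ones, and from the last one to $x'$. Each $d$-set is a root of at most one of these connectors. We obtain a corridor $Q_0$ with ends $x,x'$. Now $A$ is the disjoint union of $Y$, $\{c_1,\dots,c_N\}$ and the shadow of $Q_0$.

\medskip
Consider a system with shadow $Z$ as in the lemma, and add $Q_0$ to it. The ends of the resulting system are distinct members of $\{x_1,\dots,x_m\}$. We merge its corridors while scanning $i=1,\dots,m$. Each of the two tracks, $(a_i)$ and $(b_i)$, will be either free or held by one end. We maintain that the ends holding tracks are exactly the scanned ends of the current corridors.

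If $x_i$ is not an end, do nothing. Suppose it is. If some track, say $(a_i)$, is held by an end $x_j$ of a different corridor, join the two corridors by the connectors along
\[x_j,\ a_j,\ a_{j+1},\ \dots,\ a_i,\ x_i,\]
and free the track. Otherwise only the other end of the corridor of $x_i$ can be holding a track, so we let $x_i$ hold a free one. Different uses of a track occupy disjoint intervals of indices, and hence we always have a system. After the scan there are at most two ends. So we have a single corridor $Q$, which contains $Q_0$ as a segment.

The edges of $Z\cup A$ not covered by $Q$ are all the $c_i$ and some of the $y_i$. Their number is divisible by $d$, because both $Z\cup A$ and the shadow of $Q$ have size $1$ modulo $d$. Split them into consecutive groups of $d$ in the order~\eqref{eq:list}. As every $c_i$ is present, each group lies within $2d$ consecutive entries, and is therefore the set of roots of a toggle. Turning these toggles on changes $Q$ into a corridor with shadow $Z\cup A$.
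\end{proof}

\section{Approximate Decomposition Lemma}\label{sec:approx}

As in~\cite{GPRS}, we pass from a fractional clique decomposition to a hypergraph matching. To control the dependence on $d$, the edges of our auxiliary hypergraph correspond to single facets. Random labels will make the matched facets line up into long corridors.

A \emph{clique} of $G$ is a $(d+1)$-set all of whose $d$-subsets are in $G$. The next lemma uses the local weight corrections of~\cite{BKLMO,GKLO}.

\begin{lemma}\label{lem:frac}
If $\Delta(\overline G)\le2^{-10d}n$, then there are weights $0\le w(F)\le2/n$ on the cliques of $G$ with $\sum_{F\supseteq e}w(F)=1$ for every $e\in G$.
\end{lemma}

\begin{proof}
Let $e$ be a $d$-set and $J$ a disjoint $(d+1)$-set. For a $(d+1)$-set $F\subseteq e\cup J$ with $|e\setminus F|=j$, put
\[\psi_{e,J}(F):=\psi_j:=\frac{(-1)^j}{(d+1)\binom dj},\]
and put $\psi_{e,J}(F):=0$ for all other $F$. We have $(d+1)\psi_0=1$ and $j\psi_{j-1}+(d+1-j)\psi_j=0$ for $j\in[d]$. So $\sum_{F\supseteq e'}\psi_{e,J}(F)$ is $1$ for $e'=e$ and $0$ for every other $d$-set $e'$.

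For $e\in G$, choose $J$ uniformly subject to $\binom{e\cup J}d\subseteq G$. A sequence of $d+1$ independent uniform vertices forms such a $J$ with probability at least $1-(2d+1)^2/n-2^{2d+1}2^{-10d}\ge1/2$. Write the number of cliques containing $e$ as $(1-c_e)n$, so that $0\le c_e\le2d\,2^{-10d}$. The weights
\[w(F):=\frac1n+\sum_{e\in G}c_e\,\E_J\psi_{e,J}(F)\]
have the required sums. Given $F$, at most $\binom{d+1}{j+1}n^j/j!$ edges $e$ have $|e\setminus F|=j$. For each of them,
\[\Pr[F\setminus e\subseteq J]\le\frac{2(d+1)!}{(d-j)!\,n^{j+1}}=\frac{2\,j!}{|\psi_j|\,n^{j+1}}.\]
Therefore $|w(F)-1/n|\le2d\,2^{-10d}\sum_{j=0}^d\frac2n\binom{d+1}{j+1}\le1/n$.
\end{proof}

We need R\"odl's nibble~\cite{Rodl} with growing uniformity, so we include the argument. A hypergraph is \emph{linear} if any two edges share at most one vertex. Put $\beta:=n^{-1/20}$.

\begin{lemma}\label{lem:nibble}
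Let $\sqrt n/10\le D\le\sqrt n$. Let $\cH$ be a linear $(d+1)$-graph on at most $n^d$ vertices in which all degrees are $D\exp(\pm\beta)$. Let $\cW$ be a family of at most $n^{d+1}$ vertex sets of size at most $2n$. Then some matching of $\cH$ misses at most $2p^2|W|+n^{0.9}$ vertices of each $W\in\cW$.
\end{lemma}

\begin{proof}
Let $I:=\lceil4\beta^{-1}\ln(1/p)\rceil$, so that $\beta I\le(\ln n)/(200d)$. For $0\le i\le I$ put
\[D_i:=D\exp(-d\beta i)\ge n^{0.49},\qquad\xi_i:=\beta(1+5d\beta)^i\le n^{-1/40}.\]
We construct induced subhypergraphs $\cH=\cH_0\supseteq\dots\supseteq\cH_I$ such that all degrees in $\cH_i$ are $D_i\exp(\pm\xi_i)$. Given $\cH_i$, mark each of its edges independently with probability $\theta:=\beta/D_i$. Delete all vertices of marked edges to obtain $\cH_{i+1}$. Marked edges meeting no other marked edge join the matching. The vertices of the remaining marked edges are \emph{lost}.

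For a vertex $v$, let $Z_v$ count the edges $f\ni v$ such that no marked edge other than $f$ meets $f-v$. If $v$ survives, then $Z_v$ is its new degree. By linearity, $dD_i(1\pm2\xi_i)$ edges other than $f$ meet $f-v$. Hence
\[\E Z_v=D_{i+1}\exp\big(\pm(1+3d\beta)\xi_i\big).\]
The variable $Z_v$ depends on $O(dD_i^2)$ marks. By linearity again, each of them changes it by at most $d+1$. By Theorem~\ref{thm:conc} with $\sigma=O(d\sqrt n)$, it is very likely that $Z_v=\E Z_v\pm n^{0.3}$. This relative error is less than $\beta^2\le\beta\xi_i$, so the degree condition holds for $\cH_{i+1}$.

For $W\in\cW$ let $W_i:=W\cap V(\cH_i)$, and let $\Lambda_i$ be the number of vertices of $W_i$ lost in this round. All degrees lie between $D_i/2$ and $2D_i$, so
\[\E|W_{i+1}|\le\exp(-\beta/2)|W_i|,\qquad\E\Lambda_i\le4(d+1)\beta^2|W| .\]
Both variables depend on $O(dnD_i^2)$ marks. One mark changes them by at most $(d+1)^2$, since an edge meets at most $d+1$ pairwise disjoint edges. By Theorem~\ref{thm:conc} with $\sigma=O(dn^{3/2})$, it is very likely that both are within $n^{0.8}$ of their expectations.

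In each round fix an outcome in which all these events hold. The number of vertices of $W$ missed by the final matching is then at most
\[\big(\exp(-\beta I/2)+4(d+1)\beta^2I\big)|W|+2In^{0.8}\le2p^2|W|+n^{0.9}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $t:=\lceil\sqrt n\rceil$ and $\rho:=1-1/d$. Independently for each edge of $G$, call it \emph{private} with probability $\rho$, and otherwise give it a uniformly random \emph{level} in $[t]$. Take $w$ from Lemma~\ref{lem:frac} and retain each clique $F$ independently with probability $nw(F)/2$.

Define a $(d+1)$-graph $\cH$ as follows. Its vertices are the private edges, a copy $R^+$ of each edge $R$ of level less than $t$, and a copy $R^-$ of each edge $R$ of level greater than $1$. Suppose a retained clique contains an edge $R$ of some level $j$, an edge $S$ of level $j+1$, and $d-1$ private edges. Then $R^+$, $S^-$ and these private edges form an edge of $\cH$. Two $d$-sets lie in at most one clique, so $\cH$ is linear.

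Condition on the label of one edge $R$. The cliques containing $R$ share no other edge, so they contribute independently to the degree of a vertex representing $R$. If that vertex is $R^+$ or $R^-$, its expected degree is
\[\frac n2\cdot d\cdot\frac1{dt}\,\rho^{d-1}=\frac{n\rho^{d-1}}{2t}=:D .\]
If $R$ is private, the expected degree is
\[\frac n2\cdot d(d-1)\cdot\frac{t-1}{(dt)^2}\,\rho^{d-2}=\Big(1-\frac1t\Big)D .\]
Note that $\sqrt n/10\le D\le\sqrt n$. By Theorem~\ref{thm:conc}, we can fix an outcome in which all degrees are $D\exp(\pm\beta)$ and each $W\in\cW$ has at most $n^{0.9}$ edges of level $1$ or $t$.

Apply Lemma~\ref{lem:nibble}, replacing each $W$ by the set of at most $2|W|$ vertices representing its edges. In the cliques of the resulting matching, a private edge is used at most once. Any other edge is joined at most once to the level above and at most once to the level below. These cliques therefore form a system of corridors, along each of which the levels increase. Add every unused edge of $G$ as a trivial corridor. Every end now has level $1$ or $t$, or is represented by an unmatched vertex. This gives~\eqref{eq:few}.
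\end{proof}

\section{Cover Down Lemma}\label{sec:cover}

For a $d$-set $R$ and $v\notin R$, let $K(R,v):=\{R-y+v:y\in R\}$. These are the $d$ new edges covered when a corridor ending in $R$ is extended by the facet $R+v$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put each edge of $G$ into $X$ independently with probability $p$. For $e\in X$ and $v\in e$, let
\[W(e,v):=\{R:\ v\notin R,\ e\in K(R,v)\subseteq X\},\]
and let $\cW$ be the family of all these $d$-graphs. We claim that $X$ can be chosen so that
\begin{enumerate}
\item $\Delta(X)\le2pn$;
\item for each $d$-set $R$, at least $p^dn/2$ vertices $v\notin R$ satisfy $K(R,v)\subseteq X$;
\item $|W(e,v)|\le2p^{d-1}n$ for all $e\in X$ and $v\in e$.
\end{enumerate}
For (ii), at least $3n/4$ of the disjoint sets $K(R,v)$ lie in $G$. For (iii), a member of $W(e,v)$ has the form $e-v+x$ with $x\notin e$. It requires the $d-1$ edges $e-y+x$ with $y\in e-v$ to lie in $X$, and these conditions are independent for different $x$. So all three claims follow from Theorem~\ref{thm:conc} and a union bound.

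Let $L$ be the set of ends of a system as in the lemma. Form a graph on the pairs $(R,v)$ with $R\in L$ and $K(R,v)\subseteq X$, joining two pairs if their sets $K(R,v)$ intersect. An edge $e\in X$ belongs to $K(R,v)$ for exactly $\sum_{v\in e}|L\cap W(e,v)|$ of these pairs. By~\eqref{eq:few} and (iii), the maximum degree of the graph is at most
\[d^2\big(8p^{d+1}n+2n^{0.9}\big)\le p^dn/4 .\]
By (ii) and Theorem~\ref{thm:haxell}, there are vertices $v_R$, $R\in L$, for which the sets $K(R,v_R)\subseteq X$ are pairwise disjoint. Extend each nontrivial corridor at each end $R$ by the facet $R+v_R$, taking any member of $K(R,v_R)$ as the new end. Replace each trivial corridor $(R)$ by the corridor with the single facet $R+v_R$ and two members of $K(R,v_R)$ as its ends.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

We now drop the assumption $n\ge2^{Cd^2}$ and write $k:=d+1$. Two $k$-sets are \emph{adjacent} if they are adjacent in $J(n,k)$.

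\subsection{Disjoint snakes in Hamming graphs}

In the Hamming graph on $\Z_q^r$, two words are adjacent if they differ in exactly one coordinate. Long induced paths and cycles in such graphs are known as snakes. They are commonly built layer by layer, as we do here; see Wojciechowski~\cite{Woj} and the references there. We need $q$ disjoint snakes that almost fill the graph when $q$ is much larger than $r$.

\begin{lemma}\label{lem:snakes}
Let $r\ge3$ and let $q\ge4r$ be a power of $2$. The Hamming graph on $\Z_q^r$ has pairwise disjoint induced paths $P_c$, $c\in\Z_q$, each with at least $(q-2r)q^{r-2}+3$ vertices, such that both endpoints of $P_c$ have first coordinate $c$.
\end{lemma}

\begin{proof}
Call the first coordinate the \emph{row} and the second the \emph{column}. The other coordinates will follow the modular Gray code. Let $N:=q^{r-2}$. For $0\le t<N$ with base-$q$ digits $t_1,t_2,\dots$, least significant first, define $g(t)\in\Z_q^{r-2}$ by $g(t)_i:=t_i-t_{i+1}$. The map $g$ is a bijection, and the coordinates of $g(t)$ sum to $t$ modulo $q$. For $t\ge1$, the word $g(t)$ arises from $g(t-1)$ by adding $1$ to a single coordinate $i(t)$.

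Let $\ell\in\{q/2-r,\ q/2-r+1\}$ be odd. Since $2\ell+2(r-2)+2\le q$, we can name distinct columns as follows: $y_j^\epsilon$ for $j\in[\ell]$ and $\epsilon\in\{0,1\}$, then $z_i^\epsilon$ for $i\in[r-2]$ and $\epsilon\in\{0,1\}$, and finally $\pi_0$ and $\pi_N$. For $0<t<N$ let $\pi_t:=z_{i(t)}^\epsilon$, where $\epsilon$ is the parity of $g(t)_{i(t)}$. Then $\pi_t\ne\pi_{t+1}$ for all $t$.

For $x\in\Z_q$ of parity $\epsilon$, let $Z(x)$ be the zigzag
\[(x,y_1^\epsilon),\ (x+1,y_1^\epsilon),\ (x+1,y_2^\epsilon),\ (x+2,y_2^\epsilon),\ \dots,\ (x+\ell-1,y_\ell^\epsilon),\ (x+\ell,y_\ell^\epsilon).\]
The $q$ zigzags are pairwise disjoint. Given $c$, put $x_t:=c+t\ell$. For $t=0,\dots,N-1$ in turn, the path $P_c$ has last $r-2$ coordinates $g(t)$ and runs through the \emph{layer}
\[(x_t,\pi_t),\quad Z(x_t),\quad(x_{t+1},\pi_{t+1}).\]
It has $(2\ell+2)N\ge(q-2r)N+3$ vertices, and it starts and ends in row $c$. For a fixed $t$, the layers belonging to different $c$ are disjoint, because the zigzags are disjoint and $\pi_t\ne\pi_{t+1}$.

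Each layer is an induced path. Suppose that vertices of $P_c$ in layers $t\ne t'$ are adjacent. They have the same row and column, and $g(t)$ is adjacent to $g(t')$. Comparing coordinate sums gives $t\not\equiv t'\pmod q$. As $\ell$ is odd, $x_t\ne x_{t'}$ and $x_{t+1}\ne x_{t'+1}$. Up to symmetry, the two vertices must then be the last of layer $t$ and the first of layer $t'$, with $x_{t+1}=x_{t'}$ and $\pi_{t+1}=\pi_{t'}$.

The first equation gives $t'\equiv t+1\pmod q$, so $g(t')$ arises from $g(t)$ by adding $1$ to some coordinate. The second gives $t+1<N$ and shows that $g(t')$ and $g(t+1)$ have the same parity in coordinate $i(t+1)$. So this is the coordinate that was changed, and $t'=t+1$. Hence $P_c$ is induced.
\end{proof}

\subsection{Joining the snakes}

Let $q$ be a power of $2$ and $s:=q+1$, and suppose that
\begin{equation}\label{eq:param}
q\ge4r,\qquad q^{r-12}\ge n^{13},\qquad2r\le k\le n-2rs .
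\end{equation}
Partition $[n]$ into $m:=\lceil n/s\rceil$ numbered \emph{blocks}, all but possibly the last of size $s$. Label the elements of each block by distinct members of $\Z_s$. A block is \emph{single} in a $k$-set $F$ if it has size $s$ and contains exactly one element of $F$. Let $\Omega$ be the family of $k$-sets with at least $r$ single blocks.

\begin{lemma}\label{lem:join}
If~\eqref{eq:param} holds, then $H_s(n,k-1)\ge(1-3r/q)\,|\Omega|/(n+q)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: cells.} The first $r$ single blocks of $F\in\Omega$ are \emph{active}. The \emph{cell} of $F$ consists of the $s^r$ sets obtained by moving the elements of $F$ in active blocks within these blocks. The cells partition $\Omega$. Fix a bijection between $\Z_s$ and $\Sigma:=\Z_q\cup\{\infty\}$. The labels of the $r$ active elements then form the \emph{word} of $F$, and this identifies each cell with the Hamming graph on $\Sigma^r$.

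Let $F$ and $F'=F-x+y$ be adjacent members of $\Omega$. Consider the first $r-2$ single blocks of $F$ that contain neither $x$ nor $y$. They are active in both sets and hold the same elements. We call them the \emph{common} blocks. In particular:
\begin{itemize}
\item[(A)] In the words of adjacent sets, the numbers of symbols $\infty$ differ by at most two.
\end{itemize}

Call two cells adjacent if they contain adjacent sets. Given the cell of $F$, the cell of $F'$ is determined by $x$, $y$ and the elements of $F$ in its two other active blocks. So each cell has at most $n^4$ neighbours.

This graph of cells is connected. Indeed, the $k$-sets in which $r$ prescribed blocks of size $s$ are single induce the Cartesian product of a Hamming graph and $J(n-rs,k-r)$, which is connected. Any two such families intersect, since $2r\le k\le n-2rs$, and their union is $\Omega$. Each family has more than $s^r$ members, so there are at least two cells.

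Let $\sigma(F)\in\Z_m$ be the sum of the block numbers of all elements of $F$. Let $\tau(F)\in\Z_s$ be the sum of the labels of its non-active elements. Both are constant on cells. If $F$ and $F-x+y$ have the same $\sigma$, then $x$ and $y$ lie in one block. If the two sets also lie in different cells, this block is not active. In that case they have the same word and different values of $\tau$.

Take the most frequent value of $\sigma$. Among the cells with this value, discard those with the least frequent value of $\tau\in\Z_s$. Call the remaining cells \emph{selected}. Their number $a$ satisfies
\begin{equation}\label{eq:selected}
a\ge\frac q{ms}\cdot\frac{|\Omega|}{s^r}.
\end{equation}
Identify the $q$ remaining values of $\tau$ with $\Z_q$ and call them \emph{colours}. We have shown:
\begin{itemize}
\item[(B)] Adjacent sets in different selected cells have the same word and different colours.
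\end{itemize}
In each selected cell of colour $c$, the words of $P_c$ from Lemma~\ref{lem:snakes} form an induced path, the \emph{snake} of the cell. By (B), there are no edges between different snakes.

\textbf{Step 2: a random walk through all snakes.} Walk around a spanning tree of the graph of cells. This closed walk visits each cell at least once and at most $n^4$ times. For each of its steps, fix adjacent sets $F,F'$ in the two cells concerned and modify both in the same way on their common blocks. The first three common blocks receive the symbol $\infty$. The other $r-5$ receive uniformly random symbols of $\Z_q$. All these choices are independent. The modified sets are adjacent and lie in the same two cells; we call this pair a \emph{crossing}.

Every visit to a cell now has an \emph{entry} and an \emph{exit}, which belong to different crossings. We connect them inside the cell. A \emph{direct walk} from one word to another overwrites the $r$ coordinates one at a time. It first treats those where the target has $\infty$, and then the others, each group in increasing order. Steps that change nothing are allowed.

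For each selected cell designate one visit. In all other visits, use the direct walk from the entry to the exit. In a designated visit, traverse the snake, attaching its endpoints as follows. Starting at the first vertex of the snake, set coordinates $2,3,4$ to $\infty$ in this order, and then overwrite coordinates $8,\dots,r$ by those of the entry. The words produced by these steps form a \emph{ramp}. From the last of them, take the direct walk to the entry. Attach the last vertex of the snake to the exit in the same way, with $5,6,7$ in place of $2,3,4$.

We obtain a closed walk in which the $a$ snakes alternate with $a$ \emph{bridges}. Different bridges depend on disjoint sets of crossings. The positions in a bridge, their cells, and the order in which coordinates are overwritten do not depend on the random choices. Call a position \emph{generic} if it belongs to a direct walk.

The word at a generic position contains at least three symbols $\infty$, since it contains all those of the source or all those of the target. Moreover, at least $r-12$ of its coordinates are independent and uniform on $\Z_q$. Indeed, in an undesignated visit we exclude the five non-random coordinates of the entry and the five of the exit. In a designated visit we exclude the first seven coordinates and the five non-random ones of the target.

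\textbf{Step 3: excluding shortcuts.} Words on snakes contain no $\infty$, and all words on bridges do. By (A), no generic position is adjacent to a snake. By (B), no ramp is adjacent to the snake of another cell. In its own cell, only the first word of a ramp can have a neighbour on the snake. Such a neighbour agrees with the endpoint of the snake outside one coordinate, so it is that endpoint or the next vertex. Thus a bridge can be adjacent to snakes only at the last two vertices of the preceding snake and the first two of the following one.

Different ramps are disjoint and non-adjacent. Within one cell, they differ in coordinates $2$ and $5$. For different cells this follows from (B), because the first coordinate of every word on a ramp is the colour of its cell.

It remains to consider two positions in different bridges, at least one of them generic, whose cells are equal or adjacent. Call it a bad event if the sets at these positions are equal or adjacent. Condition on the bridge of the other position. The generic position must then take one of at most $n^2$ values, so the event has probability at most $n^2q^{12-r}\le n^{-11}$.

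A visit contains at most $4r+2\le n$ bridge positions. Each position is therefore involved in at most $(n^4+1)n^4n\le2n^9$ bad events. A crossing affects two visits, and so at most $4n^{10}$ bad events. Each bad event depends on at most four crossings, so it is mutually independent of all but $16n^{10}$ others. Since~\eqref{eq:param} implies $n\ge64$, Theorem~\ref{thm:lll} gives an outcome with no bad event. In this outcome, different bridges are disjoint and non-adjacent.

Delete one bridge. The snakes and the remaining bridges induce a connected subgraph of $J(n,k)$. Every edge of a snake, other than its first and last, separates the start of the first snake from the end of the last snake in this subgraph. By Lemma~\ref{lem:snakes}, \eqref{eq:selected} and $ms\le n+q$, its diameter is at least
\[a(q-2r)q^{r-2}\ge\frac{|\Omega|}{ms}\Big(1-\frac{2r}q\Big)\Big(\frac qs\Big)^r\ge\Big(1-\frac{3r}q\Big)\frac{|\Omega|}{n+q}.\qedhere\]
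\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound follows from~\eqref{eq:upper}. For the lower bound we may assume that $n$ exceeds a large absolute constant. If $d\le\sqrt{(\log_2n)/C}$, then Theorem~\ref{thm:exact} applies. Otherwise $1/d=O(1/\sqrt{\log n})$. Since
\[\frac1n\binom nk=\frac d{d+1}\Big(1-\frac dn\Big)\frac1d\binom nd,\]
it suffices to show that $H_s(n,d)\ge(1-O(1/\log\log n))\frac1n\binom nk$.

Suppose first that $k\le n^{1/4}$. Take $r:=64$ and a power of two $q\in[n^{1/4},2n^{1/4})$. Then~\eqref{eq:param} holds. A uniformly random $k$-set meets the last block, or meets some block twice, with probability $O(k^2s/n)=O(n^{-1/4})$. Every other $k$-set lies in $\Omega$, so Lemma~\ref{lem:join} gives the claim.

Now suppose that $n^{1/4}<k\le n/2$. Take a power of two $q\in(\frac1{16}\log_2n,\frac18\log_2n]$ and put $r:=12+\lceil13\log n/\log q\rceil$. Then $r/q=O(1/\log\log n)$, and~\eqref{eq:param} holds. Form a random set by including each element independently with probability $k/n$. The number of its single blocks is binomial, with mean
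\[\Big\lfloor\frac ns\Big\rfloor\,\frac{sk}n\Big(1-\frac kn\Big)^q\ge\frac k2\,2^{-q}\ge\frac12n^{1/8}.\]
By the Chernoff bound, this number is less than $r$ with probability at most $\exp(-n^{1/8}/16)$. The most likely size of the random set is $k$, so it has this size with probability at least $1/(n+1)$. Conditioning on the size gives $|\Omega|\ge(1-1/n)\binom nk$, and Lemma~\ref{lem:join} gives the claim again.
\end{proof}

\section{Concluding Remarks}

\paragraph{The threshold for the exact formula.}
The exponent $d^2$ in Theorem~\ref{thm:exact} has a simple source. Our gadgets have size exponential in $d$, so the density $p$ of the reserve must be exponentially small, while extending a corridor into the reserve requires $p^dn$ to be large. We do not know whether equality in~\eqref{eq:upper} already holds for $n\ge2^{Cd}$, or even for $n$ polynomial in $d$.

\paragraph{The constant in the linear range.}
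When $d/n\to\lambda\in(0,1/2]$, the bounds in Theorem~\ref{thm:uniform} differ by a factor of $1/(1-\lambda)+o(1)$. The same factor separates the Graham--Sloane bound $\frac1n\binom n{d+1}$ from the counting bound $\frac1{d+1}\binom nd$ for the largest independent set of $J(n,d+1)$. The asymptotic value of $H_s(n,d)$ in this range remains open.

\end{document}
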